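\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\prob}[1]{\Pr\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{A Short Proof of the Information Rate Bounds for the Plenoptic Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Da Cunha, Do, and Vetterli modeled samples of the {\it plenoptic function} as the frames taken by a camera that walks at random along a random wall. Their main theorem bounds the entropy rate of the frames, and also the entropy of a frame given any finite number of past frames. We derive all of these bounds from one identity and one inequality. The identity counts the wall symbols that the camera has seen. The inequality says that the uncertainty about the trajectory grows by at most the entropy of one error bit per frame. Beyond basic properties of entropy, only the law of large numbers is used.

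The same inequality gives the corresponding theorem for scenes that change over time, and extends the rate bounds to stationary walls and stationary ergodic motion.
\end{abstract}

\section{Introduction}

\subsection{Background}

Video from a moving camera is uncertain for two reasons: the scene is unknown, and so is the path of the camera. Viewing such data as samples of the plenoptic function \cite{AB}, da Cunha, Do, and Vetterli \cite{CDV} studied a model that keeps the two sources apart. The scene is a wall of i.i.d. symbols $X$, and the camera steps right with probability $p_W\le 1/2$ and left otherwise. They proved that the entropy rate of the frames is at most
$$H(p_W)+(1-2p_W)H(X),$$
and that it falls short of this value by at most $H(P_e)$, where $P_e$ is the probability of misjudging a step from two consecutive frames. Coding the motion and the newly seen symbols separately is therefore nearly optimal whenever the motion is easy to estimate. Their theorem also covers coders with finite memory.

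\subsection{Prior art}

The model was developed in \cite{ICIP,DCC,CDV}, and we know of no proof of the theorem other than that of its authors. In \cite{CDV} the upper and lower bounds are derived separately. For the upper bound, the entropy of the frames given the path is expanded frame by frame, the future of the walk is removed from the conditioning, and each term is evaluated on recurrent and nonrecurrent paths. For the lower bound, a conditional mutual information is split by the chain rule and one part is discarded. The other part is reduced to a two-frame problem, to which Fano's inequality is applied. The passage to the entropy rate quotes the limit of the first-passage probability of the walk.

In ergodic theory, the steps and the observed symbols together form a {\it random walk in random scenery} \cite{dHS}. Entropy formulas for such skew products are classical \cite{AR,Newton,Bel}, and measuring the contribution of the scenery by the range of the walk is a standard device \cite{Aar}. In that setting the steps are recorded along with the symbols, whereas here they are hidden. We use none of these results.

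\subsection{Paper contributions}

We organize the proof around a single quantity, the {\it equivocation of the path}
$$\Delta_t=H(\text{path up to time } t\mid\text{frames up to time } t).$$
The entropy of the frames equals an explicit count minus $\Delta_t$. Every upper bound in the theorem then comes from $\Delta_t\ge 0$, and every lower bound from $\Delta_t\le\Delta_{t-1}+H(P_e)$.

This removes the frame-by-frame expansion with its case analysis, the mutual information argument, and the independence arguments that these two require. It also removes the first-passage limit, because only the width of the visited interval matters. Since the inequality for $\Delta_t$ uses no independence, the proof covers stationary walls as well, a case that \cite{CDV} leaves for future work.

Several ingredients are borrowed. The count of path plus new symbols appears in \cite{CDV} as the motivation for the upper bound. That paper also uses the monotonicity of conditional entropy as we do, and it identifies $H(W^t|V^t)$ as the slack in the upper bound. The error bit comes from the textbook proof of Fano's inequality \cite{CT}. What we add is to keep the count as an exact identity, to apply the error bit to the whole path, and to obtain the lower bound by taking differences.

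Section \ref{sec:setup} defines the model and proves two elementary facts about it. Section \ref{sec:static} proves the main theorem, \cite[Theorem 1]{CDV}. Section \ref{sec:dynamic} proves its dynamic counterpart, \cite[Theorem 3]{CDV}, and Section \ref{sec:conc} concludes. Lossy rates are not treated.

\section{Definitions and Problem Setup}\label{sec:setup}

\subsection{The model}

\begin{definition}
The {\it steps} $N_1,N_2,\ldots\in\{-1,1\}$ are i.i.d. with $\prob{N_i=1}=p_W\le 1/2$. The {\it walk} is given by $W_0=0$ and $W_t=N_1+\cdots+N_t$. The {\it wall} $X=(X_n:n\in\mathbb{Z})$ is i.i.d. on a finite alphabet ${\cal X}$, has entropy $H(X)$ per symbol, and is independent of the walk. For a fixed $L\ge 1$, the {\it frame} at time $t\ge 0$ is
$$V_t=(X_{W_t},X_{W_t+1},\ldots,X_{W_t+L-1}).$$
\end{definition}

We write $V^t=(V_0,\ldots,V_t)$ and $W^t=(W_0,\ldots,W_t)$. Including $V_0$ in $V^t$ expresses the convention of \cite{CDV} that the decoder knows the initial frame. Entropies are in bits, and for a number $p$, $H(p)$ is the binary entropy.

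\begin{definition}
Fix any estimator $\varphi:{\cal X}^L\times{\cal X}^L\to\{-1,1\}$. The {\it error bit} $B_t$ is $1$ if $\varphi(V_{t-1},V_t)\ne N_t$, and $0$ otherwise. We set $P_e=\prob{B_1=1}$, the probability of error in estimating $W_1=N_1$ from $(V_0,V_1)$.
\end{definition}

\subsection{Stationarity and the entropy rate}\label{sub:stat}

Fix $s\ge0$. Given the entire walk, the recentered wall $(X_{W_s+n})_n$ has the law of $X$. Hence the pair $\big((X_{W_s+n})_n,(N_{s+i})_{i\ge1}\big)$ has the same law as $\big(X,(N_i)_{i\ge1}\big)$, and it generates the frames $V_s,V_{s+1},\ldots$ by the same rule. So $V$ is stationary, and $\prob{B_t=1}=P_e$ for every $t$.

As for any stationary process, $H(V_{t+1}|V^t)\le H(V_{t+1}|V_1,\ldots,V_t)=H(V_t|V^{t-1})$. By the chain rule,
\begin{equation}\label{eq:mono}
t\,H(V_t|V^{t-1})\le H(V^t)-H(V_0),
\end{equation}
and the entropy rate $H(V)=\lim_t H(V_t|V^{t-1})=\lim_t H(V^t)/t$ exists.

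\subsection{The range of the random walk}\label{sub:range}

Let
$$q_t=\prob{W_t\notin\{W_0,\ldots,W_{t-1}\}},\qquad S_t=\max_{s\le t}W_s-\min_{s\le t}W_s .$$
The probability $q_t$ is written $\Pr\{\overline{{\cal R}^t}\}$ in \cite{CDV}. Each new site widens the visited interval by one, so $\E S_t=q_1+\cdots+q_t$. By the strong law of large numbers, almost surely
$$|S_t-(1-2p_W)t|\le 2\max_{s\le t}|W_s+(1-2p_W)s|=o(t).$$
Since $0\le S_t/t\le 1$, we may take expectations:
\begin{equation}\label{eq:range}
\frac{\E S_t}{t}=\frac{q_1+\cdots+q_t}{t}\longrightarrow 1-2p_W .
\end{equation}

\section{Information Rates for a Static Reality}\label{sec:static}

\subsection{The memoryless wall}\label{sub:main}

The path and the frames together carry the same information as the path and the strip of wall that has been seen, and the entropy of the latter pair can be written down at once. The frames alone carry less, by the amount $\Delta_t=H(W^t|V^t)$. A viewer who is told which of the estimated steps are wrong can recover the path, so this loss is at most one error bit per frame.

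\begin{theorem}[{\cite[Theorem 1]{CDV}}]\label{thm:static}
For every $t\ge1$,
\begin{equation}\label{eq:finite}
q_tH(X)+H(p_W)-H(P_e)\le H(V_t|V^{t-1})\le\frac1t\sum_{i=1}^t q_iH(X)+H(p_W).
\end{equation}
Moreover,
\begin{equation}\label{eq:rate}
(1-2p_W)H(X)+H(p_W)-H(P_e)\le H(V)\le(1-2p_W)H(X)+H(p_W).
\end{equation}
\end{theorem}

\begin{IEEEproof}
Given the path $W^t$, the frames $V^t$ list $L+S_t$ distinct i.i.d. wall symbols, with repetitions in known places. Expanding $H(V^t,W^t)$ in both orders gives, for $t\ge0$,
\begin{equation}\label{eq:count}
H(V^t)+\Delta_t=tH(p_W)+(L+q_1+\cdots+q_t)H(X).
\end{equation}
Given the frames $V^t$, the path $W^t$ is determined by $W^{t-1}$ and $B_t$, because $N_t=(-1)^{B_t}\varphi(V_{t-1},V_t)$. Hence, for $t\ge1$,
\begin{equation}\label{eq:step}
\Delta_t\le H(W^{t-1}|V^{t-1})+H(B_t)=\Delta_{t-1}+H(P_e).
\end{equation}

Subtracting (\ref{eq:count}) at $t-1$ from (\ref{eq:count}) at $t$ and using (\ref{eq:step}) gives the lower bound in (\ref{eq:finite}). Substituting (\ref{eq:count}) in (\ref{eq:mono}), with $H(V_0)=LH(X)$ and $\Delta_t\ge0$, gives the upper bound. Finally, $\Delta_0=0$ and (\ref{eq:step}) give $0\le\Delta_t\le tH(P_e)$, so dividing (\ref{eq:count}) by $t$ and using (\ref{eq:range}) gives (\ref{eq:rate}).
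\end{IEEEproof}

This completes the proof of the main theorem. The rest of the paper is not needed for it.

\begin{remark}
Using $N_t$ in place of $B_t$ in (\ref{eq:step}) gives
$$\Delta_t\le\Delta_{t-1}+H(N_t|V_{t-1},V_t)=\Delta_{t-1}+H(N_1|V_0,V_1).$$
So $H(P_e)$ may be replaced by $H(N_1|V_0,V_1)$ throughout Theorem \ref{thm:static}. This is the sharper form from which \cite{CDV} obtains its refinement for odd $L$.
\end{remark}

\begin{remark}
By (\ref{eq:count}),
$$H(V_t|V^{t-1})=q_tH(X)+H(p_W)-(\Delta_t-\Delta_{t-1}).$$
One might hope to skip (\ref{eq:mono}) and bound the left side by $q_tH(X)+H(p_W)$. That bound is false, because a new frame can settle an old ambiguity and make $\Delta_t$ decrease. The next example shows this.
\end{remark}

\begin{example}
Let $L=2$ and $p_W=1/2$, and let the wall be uniform on $K$ letters. Two frames leave the step undetermined exactly when they have the form $(ab,ba)$, where $a=b$ is allowed. This has probability $1/K$, and both steps are then equally likely. Thus $\Delta_1=1/K$.

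The four paths with two steps produce frames of the forms
$$(ab,bc,cd),\qquad (ab,bc,ab),\qquad (ab,ca,ab),\qquad (ab,ca,dc).$$
Only the triples $(ab,ba,ab)$ fit more than one form. Each such triple has joint probability $K^{-4}/4$ with each of the two straight paths, and $K^{-3}/4$ with each of the two paths that turn back. Therefore
$$\Delta_2=\frac{K+1}{2K^2}\left(1+H\Big(\frac1{K+1}\Big)\right).$$
For $K=8$ we get $\Delta_2<0.11<0.125=\Delta_1$, and so $H(V_2|V^1)>q_2H(X)+H(p_W)$.
\end{example}

\subsection{Walls and motion with memory}

Inequality (\ref{eq:step}) needs only stationarity. To change the model, it is enough to redo the count (\ref{eq:count}).

\begin{corollary}
Let the wall be stationary on a finite alphabet, with entropy rate $\bar H(X)$. Let the steps be a stationary ergodic $\pm1$ sequence, independent of the wall, with entropy rate $\bar H(N)$ and $\prob{N_1=1}=p_W\le1/2$. Then
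$$(1-2p_W)\bar H(X)+\bar H(N)-H(P_e)\le H(V)\le(1-2p_W)\bar H(X)+\bar H(N).$$
\end{corollary}

\begin{IEEEproof}
Section \ref{sub:stat} and (\ref{eq:step}) apply unchanged, so $0\le\Delta_t\le tH(P_e)$. The limit (\ref{eq:range}) also holds, since Birkhoff's ergodic theorem gives $W_t/t\to 2p_W-1$ almost surely. Put $\eta(m)=H(X_1,\ldots,X_m)$. The symbols seen along a path occupy an interval, so (\ref{eq:count}) becomes
$$H(V^t)+\Delta_t=H(N_1,\ldots,N_t)+\E\,\eta(L+S_t).$$
For each $\epsilon>0$ there is a $C$ with $|\eta(m)-m\bar H(X)|\le\epsilon m+C$ for all $m$. Together with $S_t\le t$ and (\ref{eq:range}), this gives $\E\,\eta(L+S_t)/t\to(1-2p_W)\bar H(X)$. Dividing the identity by $t$ finishes the proof.
\end{IEEEproof}

\section{Information Rates for a Dynamic Reality}\label{sec:dynamic}

\subsection{The model}

We return to i.i.d. steps and let the wall evolve, as in \cite[Section IV]{CDV}.

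\begin{definition}
For $n\in\mathbb{Z}$, the sequences $(X_n^{(t)}:t\ge0)$ are independent copies of a stationary Markov chain on a finite alphabet, and they are independent of the walk. The frame at time $t$ is
$$V_t=(X^{(t)}_{W_t},\ldots,X^{(t)}_{W_t+L-1}).$$
\end{definition}

The error bits and $P_e$ are defined as before. Put
$$g_k=H(X_0^{(k)}|X_0^{(0)}),\qquad g_\infty=H(X_0^{(0)}),$$
and let $T=\inf\{k\ge1:W_k=0\}$ be the time of first return to the origin.

\subsection{Lossless information rates}

A site now costs $g_\infty$ bits when it is first seen, and $g_k$ bits when it is seen again after $k$ steps. These costs are computed as in \cite{CDV}, and the bounds then follow from (\ref{eq:step}).

\begin{theorem}[{\cite[Theorem 3]{CDV}}]\label{thm:dynamic}
In the dynamic model,
$$H(p_W)+H(V|W)-H(P_e)\le H(V)\le H(p_W)+H(V|W),$$
where
$$H(V|W)=(1-2p_W)g_\infty+(L-1)g_1+\sum_{k=1}^\infty g_k\prob{T=k}.$$
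\end{theorem}

\begin{IEEEproof}
The law of the field is invariant under shifts in space and time. So Section \ref{sub:stat} applies, with the recentered field $(X^{(s+t)}_{W_s+n})_{n,t}$, and so does (\ref{eq:step}). Thus
$$H(V^t)+\Delta_t=tH(p_W)+H(V^t|W^t),\qquad 0\le\Delta_t\le tH(P_e),$$
and it remains to show that $H(V^t|W^t)/t\to H(V|W)$.

Fix the path. Distinct sites are independent, and each is observed at a fixed set of times. By the chain rule and the Markov property, the first observation of a site contributes $g_\infty$. Each later one contributes $g_k$, where $k$ is the time since the previous observation of that site.

At time $i\ge1$, all but one of the $L$ sites in view were also in view at time $i-1$. Suppose $N_i=1$. The remaining site is then $W_i+L-1$, which is in view at time $s$ exactly when $W_i\le W_s\le W_i+L-1$. Traced backward from $W_{i-1}=W_i-1$, the walk can enter this interval only at $W_i$. So the time since that site was last seen is
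$$\tau_i=\min\{1\le k\le i: W_{i-k}=W_i\},$$
with $\tau_i=\infty$ if it has never been seen. The case $N_i=-1$ is symmetric. Averaging over paths,
$$H(V^t|W^t)=Lg_\infty+\sum_{i=1}^t\big((L-1)g_1+\E\,g_{\tau_i}\big).$$

By definition, $\prob{\tau_i=\infty}=q_i$. Reversing the order of $N_1,\ldots,N_i$, a classical device \cite{Spitzer}, shows that $\prob{\tau_i=k}=\prob{T=k}$ for $k\le i$. Hence
$$\E\,g_{\tau_i}=q_i\,g_\infty+\sum_{k=1}^i g_k\prob{T=k}.$$
The last sum converges as $i\to\infty$, because $0\le g_k\le g_\infty$. The averages of the $q_i$ converge to $1-2p_W$ by (\ref{eq:range}). This gives the required limit.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

The lossless bounds of da Cunha, Do, and Vetterli follow from the count (\ref{eq:count}) and the one-step inequality (\ref{eq:step}). The statistics of the scene and of the motion are used in the count. The difficulty of estimating the motion appears only in the inequality, which is the same for static, correlated, and changing scenes. In each case the gap between the entropy rate and its upper bound is exactly $\lim_t\Delta_t/t$, so any sharper estimate of the rate amounts to a sharper estimate of this equivocation.

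\end{document}
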